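\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[subsection]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem*{TheA}{Theorem A}
\newtheorem*{TheB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Zl}{\overline{\mathbb{Z}}_{\ell}}
\newcommand{\Fl}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\Gq}[1]{\overline{\mathsf{G}}_{#1}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ft}{\mathfrak{t}}
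\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\BT}{BT}

\title[A short proof of Lanard's theorem]{A short proof of Lanard's theorem on unipotent $\ell$-blocks of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$. For $\ell\neq p$ outside a few small primes, Lanard decomposed the category of unipotent $\Zl$-representations of $G$ by means of $(d,1)$-series, and showed that the factors are blocks when $G$ is semisimple and simply-connected. His proof goes through a computation of these series for every Dynkin type. We give a proof without this computation, based on the exactness of Harish-Chandra induction modulo $\ell$. The argument applies to every $\ell\neq p$ and to the whole depth zero category.
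\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $F$ is a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. We write $G$ for the group of $F$-points of a connected reductive $F$-group, and we fix a prime $\ell\neq p$.

\bigskip

The blocks of the category $\Rep_{\Ql}(G)$ of smooth representations were found by Bernstein \cite{Ber}. For $\mathrm{GL}_n(F)$, the blocks over $\Fl$ and over $\Zl$ are due to Vign\'eras \cite{Vig} and Helm \cite{Helm}. Dat \cite{Dat} recovered those of depth zero from consistent systems of idempotents on the building, a notion of Meyer and Solleveld \cite{MS}, and Lanard \cite{Lan1,Lan2} carried this method over to other groups. In \cite{Lan}, Lanard determined the unipotent $\ell$-blocks of semisimple simply-connected groups. The aim of the present paper is a short proof of the main theorem of \cite{Lan}.

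\bigskip

We first recall the statement. A \emph{type} is a pair $(\sigma,\pi)$, where $\sigma$ is a polysimplex of the building and $\pi$ is an irreducible cuspidal character of the reductive quotient $\Gq{\sigma}$. Each conjugacy class $\ft$ of types defines a direct factor $\Rep^{\ft}_{\Ql}(G)$ of $\Rep_{\Ql}(G)$. Let $\cT(G)$ be the set of these classes and $\cT^1(G)$ the subset where $\pi$ is unipotent. Let $\Rep^1_{\Ql}(G)$ and $\Rep^1_{\Zl}(G)$ be the unipotent categories (see Section \ref{secsystems}).

Let $d$ be the order of $q$ modulo $\ell$. The unipotent characters of a finite reductive group are partitioned into Harish-Chandra series, and also into the $d$-series of \cite{BMM}. A unipotent \emph{$(d,1)$-series} is a minimal non-empty set of unipotent characters that is a union of series of each of the two kinds. Write $\sim_\ell$ for the equivalence relation on $\cT^1(G)$ generated by the following rule: $(\sigma,\pi)$ and $(\tau,\pi')$ are related if $\sigma$ and $\tau$ have a common face $\omega$ such that the Harish-Chandra series of $\Gq{\omega}$ attached to $\pi$ and $\pi'$ lie in one $(d,1)$-series.

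\begin{TheA}[Lanard]
Suppose that $\ell$ is odd, that $\ell\geq5$ if some $\Gq{\sigma}$ has a component of type ${}^3D_4$, $G_2$, $F_4$, $E_6$, ${}^2E_6$ or $E_7$, and that $\ell\geq 7$ if some $\Gq{\sigma}$ has a component of type $E_8$. Then each class $C\in\cT^1(G)/{\sim_\ell}$ gives rise to a consistent system of idempotents, and so to a Serre subcategory $\Rep^C_{\Zl}(G)$ of $\Rep^1_{\Zl}(G)$, with the following properties.
\begin{enumerate}
\item $\Rep^1_{\Zl}(G)=\prod_{C}\Rep^C_{\Zl}(G)$.
\item $\Rep^C_{\Zl}(G)\cap\Rep^1_{\Ql}(G)=\prod_{\fu\in C}\Rep^{\fu}_{\Ql}(G)$.
\item Let $(\sigma,\chi)$ be a type with $\chi$ in the Lusztig series of an $\ell$-element $t$ of the dual of $\Gq{\sigma}$. Let $\sL$ be a Levi subgroup dual to the connected centralizer of $t$, let $\sP$ be a parabolic subgroup with Levi component $\sL$, and let $\hat t$ be the linear character of $\sL$ dual to $t$. Choose a unipotent character $\chi_t$ of $\sL$ such that $\chi$ occurs in $\cR_{\sL\subseteq\sP}^{\Gq{\sigma}}(\hat t\chi_t)$, and a constituent $\pi$ of $\cR_{\sL\subseteq\sP}^{\Gq{\sigma}}(\chi_t)$. If $C$ is the class of the cuspidal support of $\pi$, then
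\[\Rep^{(\sigma,\chi)}_{\Ql}(G)\subseteq\Rep^C_{\Zl}(G)\cap\Rep_{\Ql}(G).\]
\item If $G$ is semisimple and simply-connected, each $\Rep^C_{\Zl}(G)$ is a block.
\end{enumerate}
\end{TheA}

The difficulty comes from the characters that are not unipotent. To obtain integral idempotents, one has to enlarge each $(d,1)$-series to a union of $\ell$-blocks, and the enlarged sets must remain compatible with Harish-Chandra induction. This occupies Sections 3.2--3.7 of \cite{Lan}. There, the $(d,1)$-series are computed with $\beta$-sets, symbols and a table for the exceptional groups. Their behaviour under Harish-Chandra induction, and under Lusztig induction from $d\ell^a$-split Levi subgroups, is then checked type by type. Jordan decomposition finally transfers the result to the other characters.

We replace all of this by one observation (Proposition \ref{prosquare}). Suppose that $\psi$ occurs in the Harish-Chandra induction of $\chi$. By exactness, a composition factor of $\psi$ modulo $\ell$ occurs in the induction of a composition factor $S$ of $\chi$. If $\chi$ lies in a unipotent block, then $S$ also occurs in a unipotent character. So the link between the blocks of $\chi$ and $\psi$ is already realized by two unipotent characters.

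This needs no hypothesis on $\ell$, and it is not special to unipotent blocks. Call a character an \emph{$\ell'$-character} if it lies in the Lusztig series of an element of order prime to $\ell$, and let $\cT^{\ell'}(G)\subseteq\cT(G)$ be the corresponding set of classes of types. Let $\approx$ be the equivalence relation on $\cT^{\ell'}(G)$ generated by identifying the cuspidal supports of any two $\ell'$-characters that lie in one $\ell$-block of some $\Gq{\omega}$. Define $\kappa:\cT(G)\to\cT^{\ell'}(G)/{\approx}$ by sending $(\sigma,\chi)$ to the class of a cuspidal support of an $\ell'$-character in the $\ell$-block of $\chi$. We deduce Theorem A from the following statement about the depth zero category.

\begin{TheB}
Let $\ell$ be any prime different from $p$. Each class $C\in\cT^{\ell'}(G)/{\approx}$ gives rise to a consistent system of idempotents, and so to a Serre subcategory $\Rep^C_{\Zl}(G)$, with the following properties.
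\begin{enumerate}
\item $\Rep^0_{\Zl}(G)=\prod_C\Rep^C_{\Zl}(G)$.
\item $\Rep^C_{\Zl}(G)\cap\Rep_{\Ql}(G)$ is the product of the distinct categories $\Rep^{\fu}_{\Ql}(G)$ with $\kappa(\fu)=C$.
\item If $G$ is semisimple and simply-connected, each $\Rep^C_{\Zl}(G)$ is a block.
\end{enumerate}
\end{TheB}

\bigskip

Several parts of the proof are not new. The formalism of Section \ref{secbern} is that of Dat and Lanard, and we include its short proofs. We quote theorems of Meyer--Solleveld, Morris, Brou\'e--Michel and Cabanes--Enguehard, all of which \cite{Lan} also takes as input. The last of these plays no role in Theorem B; it only translates $\ell$-blocks into the terms of Theorem A. Lemma \ref{lemhiss} is a known fact, proved by the argument behind a theorem of Hiss (see \cite[Thm.~9.12]{CE04}, and \cite{GH} for a much stronger result at good primes). Lemma \ref{lemscalar} is a functorial form of the central character argument used for Brauer's induced blocks.

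The closest later work is that of Helm, Kurinczuk, Skodlerack and Stevens \cite{HKSS}. They parametrize the depth zero blocks of any $G$ by the connected components of a graph, whose vertices are induced from indecomposable projective modules of finite groups. An edge of that graph may come from any Bernstein block, unipotent or not. The same is true of the description by minimal $\ell$-integral sets of types in \cite[\S4.1]{Lan} and \cite[\S3.3]{DatLan}. To pass from such a description to Theorem A, one must show that the non-unipotent types create no further links between unipotent ones. That step is our contribution, and we know of no earlier proof of it that avoids the case analysis.

The explicit lists of $(d,1)$-series in \cite{Lan} remain the tool for computing $\sim_\ell$ in a given group such as $\mathrm{Sp}_{2n}(F)$. We neither use nor reprove them, and we do not discuss the results of \cite{Lan} on stable blocks.

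\tableofcontents

\section{Notations}
\label{secnot}

The letter $\Lambda$ stands for $\Ql$ or $\Zl$. We regard $\Rep_{\Ql}(G)$ as a full subcategory of $\Rep_{\Zl}(G)$, and intersections of categories are taken in this sense. The centre of a category is the endomorphism ring of its identity functor. A \emph{block} is a non-zero direct factor whose centre has no idempotent other than $0$ and $1$.

\bigskip

For a finite group $\sH$, we write $\Irr(\sH)$ for its set of irreducible $\Ql$-characters, and we use the same letter for a character and for a module affording it. We write $\overline{\chi}$ for the reduction to $\Fl$ of a stable lattice in $\chi$. Only its composition factors matter, and these do not depend on the lattice. From Brauer theory \cite[Ch.~2--3]{Nav} we use three facts.
\begin{enumerate}
\item[(B1)] If $\overline{\chi}$ and $\overline{\chi'}$ share a composition factor, then $\chi$ and $\chi'$ are in the same $\ell$-block.
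\item[(B2)] A central element of $\Zl[\sH]$ acts on two characters of one $\ell$-block by scalars with the same image in $\Fl$.
\item[(B3)] If $S$ is a simple $\Fl[\sH]$-module, the character $\Phi_S=\sum_{\chi}[\overline{\chi}:S]\,\chi$ is non-zero and vanishes on the elements of order divisible by $\ell$.
\end{enumerate}

\bigskip

By a finite reductive group we mean the group of $\mathbb{F}_q$-points of a connected reductive group. If $\sH$ is such a group and $\sM$ is the Levi quotient of a rational parabolic subgroup $\sP$, Harish-Chandra induction $i_{\sM}^{\sH}$ is inflation to $\sP$ followed by induction. It is therefore exact over any coefficient ring and commutes with reduction of lattices. Deligne--Lusztig induction is written $\cR$.

The set $\Irr(\sH)$ is partitioned into Lusztig series $\cE(\sH,s)$. The constituents of $\cR_{\sT}^{\sH}(\theta)$ lie in a series for which $s$ has the same order as $\theta$. We call $\chi\in\cE(\sH,s)$ \emph{unipotent} if $s=1$, \emph{$\ell$-unipotent} if $s$ is an $\ell$-element, and an \emph{$\ell'$-character} if $s$ has order prime to $\ell$. We use two properties of these series.
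\begin{enumerate}
\item[(L1)] If $\chi\in\cE(\sM,s)$, every constituent of $i_{\sM}^{\sH}\chi$ lies in $\cE(\sH,s)$ \cite[Prop.~15.7]{CE04}.
\item[(L2)] The $\ell$-unipotent characters form a union of $\ell$-blocks (Brou\'e--Michel \cite{BM}; see \cite[Thm.~9.12]{CE04}).
\end{enumerate}

\bigskip

Let $\BT$ be the set of polysimplices of the semisimple building of $G$, and $\BT_0$ the set of vertices. We write $\omega\leq\sigma$ when $\omega$ is a face of $\sigma$. Two vertices are adjacent if they are faces of a common polysimplex. The hull of two vertices is the intersection of the apartments containing both.

The parahoric subgroup at $\sigma$ is $G_\sigma^\circ$, its pro-unipotent radical is $G_\sigma^+$, and $\Gq{\sigma}=G_\sigma^\circ/G_\sigma^+$. For fixed $\omega$, the groups $G_\sigma^\circ/G_\omega^+$ with $\sigma\geq\omega$ are the rational parabolic subgroups of $\Gq{\omega}$. The one attached to $\sigma$ has unipotent radical $G_\sigma^+/G_\omega^+$ and Levi quotient $\Gq{\sigma}$ \cite[3.5.4]{Tits}. Let $i_\sigma^\omega$ be the corresponding Harish-Chandra induction. For a $\Gq{\sigma}$-module $V$, let $I_\sigma(V)$ be the compact induction to $G$ of its inflation to $G_\sigma^\circ$. Thus $I_\sigma\simeq I_\omega\circ i_\sigma^\omega$.

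We take the Haar measure for which a pro-$p$ Iwahori subgroup has volume $1$. We identify $\Lambda[\Gq{\sigma}]$ with the subalgebra of the Hecke algebra $\mathcal{H}_\Lambda(G)$ made of the $G_\sigma^+$-invariant functions supported on $G_\sigma^\circ$. Its unit $e_\sigma^+$ is the idempotent that averages over $G_\sigma^+$.

\section{Bernstein blocks and systems of idempotents}
\label{secbern}

This section explains how a partition of the characters of the groups $\Gq{\sigma}$, compatible with Harish-Chandra induction, decomposes the depth zero category. The material comes from \cite{Dat}, \cite[\S\S1--2]{Lan1} and \cite[\S2]{Lan}.

\subsection{Types and saturated sets}

Let $X$ be the set of all pairs $(\sigma,\chi)$ with $\sigma\in\BT$ and $\chi\in\Irr(\Gq{\sigma})$. The group $G$ acts on $X$ with finitely many orbits. We draw an arrow
\[(\sigma,\chi)\to(\omega,\psi)\]
when $\omega\leq\sigma$ and $\psi$ is a constituent of $i_\sigma^\omega\chi$. Arrows compose, by transitivity of induction. A \emph{cuspidal support} of a pair is a type with an arrow to that pair.

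By Harish-Chandra theory, every pair has a cuspidal support. Moreover, two types $(\sigma,\pi)$ and $(\tau,\pi')$ with $\sigma,\tau\geq\omega$ have arrows to a common pair $(\omega,\psi)$ exactly when they define conjugate cuspidal pairs of $\Gq{\omega}$. As in \cite{Lan}, let $\sim$ be the equivalence relation on $\cT(G)$ that this condition generates. For $\ft\in\cT(G)$, let $X_{\ft}$ be the set of pairs whose cuspidal supports lie in the $\sim$-class of $\ft$.

\begin{Def}
A subset $Y\subseteq X$ is \emph{saturated} if it is $G$-stable and, whenever it contains one end of an arrow, it contains the other.
\end{Def}

The sets $X_{\ft}$ are the minimal non-empty saturated sets, and every saturated set is a disjoint union of some of them. By (L1), the set $X^1$ of pairs with $\chi$ unipotent and the set $X^1_\ell$ of pairs with $\chi$ $\ell$-unipotent are saturated.

\begin{Rem}
\label{remtrivial}
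Suppose that a Levi component $\sM$ of a rational parabolic subgroup has a cuspidal unipotent character. Lusztig showed that the rational parabolic subgroups with Levi component $\sM$ are then conjugate under the rational points of its normalizer, and that these fix the character (\cite[3.25]{Lus78}, \cite[Ch.~8]{Lus84}). So, as noted in \cite{Lan}, the $\sim$-classes in $\cT^1(G)$ are singletons. We need this only to index the product in Theorem A(2) by elements rather than by $\sim$-classes.
\end{Rem}

\subsection{Consistent systems of idempotents}
\label{secsystems}

A family $(e_x)_{x\in\BT_0}$ of idempotents of $\mathcal{H}_\Lambda(G)$ is \emph{consistent} \cite[Def.~2.1]{MS} if:
\begin{enumerate}
\item[(C1)] $e_x$ and $e_y$ commute for adjacent $x$ and $y$;
\item[(C2)] $e_xe_ze_y=e_xe_y$ for $z$ adjacent to $x$ and in the hull of $x$ and $y$;
\item[(C3)] $e_{gx}=ge_xg^{-1}$ for $g\in G$.
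\end{enumerate}

\begin{The}[{\cite[\S2.2 and Thm.~3.1]{MS}}]
\label{theMS}
The family $(e_x^+)$ is consistent. For any consistent family $(e_x)$, the representations $V$ with $V=\sum_xe_xV$ form a Serre subcategory of $\Rep_\Lambda(G)$.
\end{The}

We also need two elementary facts about the building \cite[\S1]{Lan1}. First, if $x$ and $y$ are adjacent and $\sigma$ is the smallest polysimplex containing both, then $e_x^+e_y^+=e_\sigma^+$. Second, any two vertices $x,y$ are joined by vertices $x=x_0,\dots,x_n=y$ with $x_{j+1}$ adjacent to $x_j$ and in the hull of $x_j$ and $y$. For such a path, (C2) gives
\begin{equation}
\label{eqpath}
e_x^+e_y^+=e_{x_0}^+e_{x_1}^+\cdots e_{x_n}^+.
\end{equation}

For $Y\subseteq X$, let $e_{Y,\sigma}$ be the central idempotent of $\Ql[\Gq{\sigma}]$ that acts as $1$ on $\chi$ if $(\sigma,\chi)\in Y$, and as $0$ otherwise. We say that $Y$ is \emph{defined over $\Lambda$} if $e_{Y,\sigma}\in\Lambda[\Gq{\sigma}]$ for all $\sigma$. For $\Lambda=\Zl$, this means that $Y$ consists of whole $\ell$-blocks of the groups $\Gq{\sigma}$.

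\begin{Pro}
\label{proformal}
Let $Y$ be saturated and defined over $\Lambda$.
\begin{enumerate}
\item The family $(e_{Y,x})_{x\in\BT_0}$ is consistent. We write $\Rep^Y_\Lambda(G)$ for the associated Serre subcategory.
\item If $Y$ is a disjoint union of saturated sets $Y_j$ defined over $\Lambda$, then $\Rep^Y_\Lambda(G)=\prod_j\Rep^{Y_j}_\Lambda(G)$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $x\leq\sigma$ and $\psi\in\Irr(\Gq{x})$. The $\Gq{\sigma}$-module $e_\sigma^+\psi$ is the Harish-Chandra restriction of $\psi$, so each of its constituents $\chi$ satisfies $(\sigma,\chi)\to(x,\psi)$. As $Y$ is saturated, $e_{Y,\sigma}$ acts on $\psi$ as $e_\sigma^+$ if $(x,\psi)\in Y$, and as $0$ otherwise. Hence $e_{Y,x}e_\sigma^+=e_{Y,\sigma}=e_\sigma^+e_{Y,x}$.

If $x$ and $y$ are adjacent and $\sigma$ is the smallest polysimplex containing both, it follows that
\begin{equation}
\label{eqadj}
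e_{Y,x}e_y^+=e_{Y,\sigma}=e_x^+e_{Y,y}.
\end{equation}
For arbitrary $x$ and $y$, multiply \eqref{eqpath} on the left by $e_{Y,x}$ and apply \eqref{eqadj} at each step of the path. This gives $e_{Y,x}e_y^+=e_x^+e_{Y,y}$ again. Therefore, for any $Y'\subseteq X$,
\begin{equation}
\label{eqprod}
e_{Y,x}\,e_{Y',y}=e_x^+\,e_{Y\cap Y',y}.
\end{equation}

(1) For adjacent $x$ and $y$, \eqref{eqadj} and \eqref{eqprod} give $e_{Y,x}e_{Y,y}=e_{Y,\sigma}$, which is symmetric in $x$ and $y$. For $z$ as in (C2), they give
\[e_{Y,x}e_{Y,z}e_{Y,y}=e_x^+e_z^+e_y^+e_{Y,y}=e_x^+e_y^+e_{Y,y}=e_{Y,x}e_{Y,y}.\]
Condition (C3) holds because $Y$ is $G$-stable.

(2) By \eqref{eqprod}, the idempotents $e_{Y_j,x}$ kill every object of $\Rep^{Y_k}_\Lambda(G)$ for $k\neq j$. So there is no non-zero morphism between objects of different factors. An object $V$ of $\Rep^Y_\Lambda(G)$ is the sum of its subrepresentations $V_j=\sum_xe_{Y_j,x}V$, and $V_j$ lies in $\Rep^{Y_j}_\Lambda(G)$. The intersection $V_j\cap\sum_{k\neq j}V_k$ lies in this Serre subcategory and is killed by all the $e_{Y_j,x}$. It is therefore zero, and the sum is direct.
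\end{proof}

In this notation, the categories of the introduction are by definition
\begin{align*}
\Rep^0_\Lambda(G)&=\Rep^X_\Lambda(G), & \Rep^{\ft}_{\Ql}(G)&=\Rep^{X_{\ft}}_{\Ql}(G),\\
\Rep^1_{\Ql}(G)&=\Rep^{X^1}_{\Ql}(G), & \Rep^1_{\Zl}(G)&=\Rep^{X^1_\ell}_{\Zl}(G).
\end{align*}
The last one makes sense by (L2).

\bigskip

Simple connectedness enters only through the next theorem, which concerns characteristic zero. Morris states it for the full fixer of $\sigma$ in the enlarged building. For semisimple simply-connected $G$, this fixer is $G_\sigma^\circ$ \cite[3.5.2]{Tits}.

\begin{The}[{\cite[Thm.~4.9]{Mor}; see also \cite[\S6]{MP}}]
\label{theMorris}
Let $G$ be semisimple and simply-connected, and let $(\sigma,\pi)$ be a type. The smooth $\Ql$-representations of $G$ generated by their $(G_\sigma^\circ,\pi)$-isotypic vectors form a block of $\Rep_{\Ql}(G)$.
\end{The}

\section{Finite reductive groups}
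\label{secfinite}

This section takes the place of the $(d,1)$-theory of \cite{Lan}. Here $\sH$ is a finite reductive group, and $\ell$ is any prime different from $p$.

\subsection{Simple modules and \texorpdfstring{$\ell'$}{l'}-characters}

\begin{Lem}
\label{lemhiss}
Every simple $\Fl[\sH]$-module $S$ is a composition factor of $\overline{\chi}$ for some $\ell'$-character $\chi$. In particular, every $\ell$-block contains an $\ell'$-character.
\end{Lem}

\begin{proof}
The scalar product of $\Phi_S$ with the regular character is $\Phi_S(1)\neq0$. The regular character is a linear combination of Deligne--Lusztig characters \cite[Prop.~7.5]{DL}. Hence $\langle\Phi_S,\cR_{\sT}^{\sH}(\theta)\rangle\neq0$ for some maximal torus $\sT$ and some $\theta\in\Irr(\sT)$.

Let $\theta'$ be the prime-to-$\ell$ part of $\theta$. It agrees with $\theta$ on elements of order prime to $\ell$. The character formula \cite[Thm.~4.2]{DL} expresses $\cR_{\sT}^{\sH}(\theta)(h)$ as a linear combination of values of $\theta$ at conjugates of the semisimple part of $h$, with coefficients independent of $\theta$. So $\cR_{\sT}^{\sH}(\theta)$ and $\cR_{\sT}^{\sH}(\theta')$ agree on elements of order prime to $\ell$. By (B3),
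\[\langle\Phi_S,\cR_{\sT}^{\sH}(\theta')\rangle=\langle\Phi_S,\cR_{\sT}^{\sH}(\theta)\rangle\neq0.\]
Thus $\Phi_S$ and $\cR_{\sT}^{\sH}(\theta')$ have a common constituent $\chi$. It is an $\ell'$-character with $[\overline{\chi}:S]\neq0$. The last assertion follows by (B1).
\end{proof}

\subsection{Induction and \texorpdfstring{$\ell$}{l}-blocks}

The following proposition is the main step of the paper.

\begin{Pro}
\label{prosquare}
Let $\sM$ be the Levi quotient of a rational parabolic subgroup of $\sH$. Let $\chi\in\Irr(\sM)$, and let $\psi$ be a constituent of $i_{\sM}^{\sH}\chi$. Then there are $\ell'$-characters $\chi_0$ in the $\ell$-block of $\chi$ and $\psi_0$ in the $\ell$-block of $\psi$ such that $\psi_0$ is a constituent of $i_{\sM}^{\sH}\chi_0$.
\end{Pro}

\begin{proof}
Let $D$ be a composition factor of $\overline{\psi}$. It is a composition factor of $i_{\sM}^{\sH}\overline{\chi}$. By exactness, it is a composition factor of $i_{\sM}^{\sH}S$ for some composition factor $S$ of $\overline{\chi}$.

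By Lemma \ref{lemhiss}, $S$ occurs in $\overline{\chi_0}$ for some $\ell'$-character $\chi_0$ of $\sM$. By exactness again, $D$ occurs in $i_{\sM}^{\sH}\overline{\chi_0}$. So it occurs in $\overline{\psi_0}$ for some constituent $\psi_0$ of $i_{\sM}^{\sH}\chi_0$, and $\psi_0$ is an $\ell'$-character by (L1).

The reductions of $\chi$ and $\chi_0$ share $S$, and those of $\psi$ and $\psi_0$ share $D$. We conclude by (B1).
\end{proof}

The next lemma will show that our factors cannot be split further.

\begin{Lem}
\label{lemscalar}
Let $J$ be a compact open subgroup of a locally profinite group $\Gamma$, possibly finite. Let $\sM$ be the quotient of $J$ by an open normal subgroup, and let $b\in\Zl[\sM]$ be the idempotent of an $\ell$-block. Let $I$ be the functor from $\Zl[\sM]b$-modules to $\Rep_{\Zl}(\Gamma)$ given by inflation to $J$ and compact induction, and let $\varepsilon$ be an endomorphism of $I$. If $\chi,\chi'$ lie in this $\ell$-block and $\varepsilon$ acts on $I(\chi)$ and $I(\chi')$ by scalars $a,a'\in\{0,1\}$, then $a=a'$.
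\end{Lem}

\begin{proof}
For a $\Zl[\sM]b$-module $V$, let $\alpha:V\to I(V)$ be the inclusion of the functions supported on $J$, and let $\beta:I(V)\to V$ be evaluation at $1$. Both maps are $J$-equivariant and natural in $V$, and $\beta\alpha=\mathrm{id}$. So $\beta\varepsilon\alpha$ is an endomorphism of the identity functor of the category of all $\Zl[\sM]b$-modules. It is therefore multiplication by a central element $z$ of $\Zl[\sM]b$. This element acts on $\chi$ by $a$ and on $\chi'$ by $a'$. By (B2), $a$ and $a'$ have the same image in $\Fl$, so they are equal.
\end{proof}

\section{Blocks over \texorpdfstring{$\Zl$}{Zl}}

We return to the $p$-adic group $G$. We first prove Theorem B, for any $\ell\neq p$, and then restrict it to the unipotent category to obtain Theorem A.

\subsection{Decomposition of the depth zero category}

By (L1), the cuspidal supports of an $\ell'$-character lie in $\cT^{\ell'}(G)$.

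\begin{Def}
\label{defapprox}
The relation $\approx$ is the smallest equivalence relation on $\cT^{\ell'}(G)$ with the following property. If $\chi$ and $\chi'$ are $\ell'$-characters in one $\ell$-block of $\Gq{\omega}$, possibly equal, then every cuspidal support of $(\omega,\chi)$ is equivalent to every cuspidal support of $(\omega,\chi')$.
\end{Def}

Let $(\sigma,\chi)\in X$. By Lemma \ref{lemhiss}, the $\ell$-block of $\chi$ contains an $\ell'$-character $\chi_0$. Let $\kappa(\sigma,\chi)$ be the $\approx$-class of a cuspidal support of $(\sigma,\chi_0)$. By Definition \ref{defapprox}, it does not depend on the choices made. We obtain a map
\[\kappa:X\longrightarrow\cT^{\ell'}(G)/{\approx}\]
that is $G$-invariant and constant on $\ell$-blocks. It sends a type in $\cT^{\ell'}(G)$ to its own class. Let $X_C$ be the fibre of $\kappa$ over $C$.

\begin{Pro}
\label{prosat}
Each $X_C$ is saturated and defined over $\Zl$.
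\end{Pro}

\begin{proof}
It only remains to see that $\kappa$ takes the same value at both ends of an arrow $(\sigma,\chi)\to(\omega,\psi)$. Proposition \ref{prosquare} provides an arrow $(\sigma,\chi_0)\to(\omega,\psi_0)$, where $\chi_0$ and $\psi_0$ are $\ell'$-characters in the $\ell$-blocks of $\chi$ and $\psi$. A cuspidal support of $(\sigma,\chi_0)$ is then also a cuspidal support of $(\omega,\psi_0)$. Its class is both $\kappa(\sigma,\chi)$ and $\kappa(\omega,\psi)$.
\end{proof}

We set $e_{C,\sigma}=e_{X_C,\sigma}$ and $\Rep^C_{\Zl}(G)=\Rep^{X_C}_{\Zl}(G)$.

\begin{proof}[Proof of Theorem B, parts (1) and (2)]
By Propositions \ref{prosat} and \ref{proformal}(1), the system $(e_{C,x})$ is consistent and $\Rep^C_{\Zl}(G)$ is a Serre subcategory. Part (1) is Proposition \ref{proformal}(2) for the partition of $X$ into the sets $X_C$.

By definition, $\Rep^C_{\Zl}(G)\cap\Rep_{\Ql}(G)=\Rep^{X_C}_{\Ql}(G)$. Part (2) is Proposition \ref{proformal}(2), over $\Ql$, for the partition of $X_C$ into the distinct sets $X_{\fu}$ with $\kappa(\fu)=C$.
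\end{proof}

\subsection{The simply-connected case}

\begin{proof}[Proof of Theorem B, part (3)]
Put $\mathcal{C}=\Rep^C_{\Zl}(G)$. Let $V$ be a $\Zl[\Gq{\sigma}]e_{C,\sigma}$-module, and let $x$ be a vertex of $\sigma$. The representation $I_\sigma(V)$ is generated by $V$, and $e_{C,x}$ acts as the identity on $V$ because $e_{C,x}e_\sigma^+=e_{C,\sigma}$. So $I_\sigma(V)$ lies in $\mathcal{C}$. In particular $\mathcal{C}\neq0$. Let $\varepsilon$ be an idempotent of the centre of $\mathcal{C}$.

Let $(\tau,\pi)\in X_C$ be a type. The block given by Theorem \ref{theMorris} consists of the quotients of direct sums of copies of $I_\tau(\pi)$, so it is a full subcategory of $\mathcal{C}$. Hence $\varepsilon$ acts on $I_\tau(\pi)$ by $0$ or by $1$.

An arrow $(\sigma,\chi)\to(\omega,\psi)$ makes $I_\omega(\psi)$ a direct summand of $I_\sigma(\chi)$. Since every pair has a cuspidal support, $\varepsilon$ acts on $I_\sigma(\chi)$ by a scalar $a(\sigma,\chi)\in\{0,1\}$ for every $(\sigma,\chi)\in X_C$. The function $a$ takes the same value at both ends of an arrow. It is $G$-invariant, because conjugate pairs induce isomorphic representations. By Lemma \ref{lemscalar}, it is constant on $\ell$-blocks. By the definitions of $\kappa$ and $\approx$, any two pairs of $X_C$ are joined by a chain of steps of these three kinds. So $a$ is constant. Replacing $\varepsilon$ by $1-\varepsilon$ if necessary, we may assume that $a=0$.

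For a vertex $x$, the module $\Ql[\Gq{x}]e_{C,x}$ is a direct sum of characters $\chi$ with $(x,\chi)\in X_C$. So $\varepsilon$ kills $I_x(\Ql[\Gq{x}]e_{C,x})$, and hence also its subobject $P_x=I_x(\Zl[\Gq{x}]e_{C,x})$. An object $V$ of $\mathcal{C}$ satisfies $V=\sum_xe_{C,x}V$. By Frobenius reciprocity, it is a quotient of a direct sum of representations $P_x$. Therefore $\varepsilon=0$.
\end{proof}

\subsection{Unipotent \texorpdfstring{$\ell$}{l}-blocks}

\begin{Lem}
\label{lemunip}
The set $\cT^1(G)$ is a union of $\approx$-classes, and $X^1_\ell$ is the union of the $X_C$ with $C\subseteq\cT^1(G)$.
\end{Lem}

\begin{proof}
An $\ell'$-character is $\ell$-unipotent exactly when it is unipotent. By (L2), an $\ell$-block is therefore of one of two kinds. Either all its characters are $\ell$-unipotent and all its $\ell'$-characters are unipotent, or none of its characters is $\ell$-unipotent. By (L1), a character is unipotent exactly when its cuspidal supports lie in $\cT^1(G)$. Both assertions now follow from the definitions of $\approx$ and $\kappa$.
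\end{proof}

To compare $\approx$ with $\sim_\ell$, we quote the description of the unipotent $\ell$-blocks of a finite reductive group $\sH$. It requires the condition
\begin{equation}
\label{eqstar}
\ell\text{ is odd and good for }\sH,\text{ and }\ell\neq3\text{ if }\sH\text{ has a component of type }{}^3D_4.
\tag{$\ast$}
\end{equation}
The hypothesis of Theorem A says that \eqref{eqstar} holds for every $\Gq{\sigma}$.

\begin{The}[{\cite[Thm.~4.4]{CE94}}]
\label{theCE}
Assume \eqref{eqstar}, and let $d$ be the order of $q$ modulo $\ell$.
\begin{enumerate}
\item Two unipotent characters of $\sH$ are in the same $\ell$-block if and only if they are in the same $d$-series.
\item Let $t$ be an $\ell$-element of the dual group, let $\sL$ be a Levi subgroup dual to its connected centralizer, and let $\sP$ be a parabolic subgroup with Levi component $\sL$. Let $\chi_t$ be a unipotent character of $\sL$. If $\chi\in\cE(\sH,t)$ occurs in $\cR_{\sL\subseteq\sP}^{\sH}(\hat t\chi_t)$, then every constituent of $\cR_{\sL\subseteq\sP}^{\sH}(\chi_t)$ is a unipotent character in the $\ell$-block of $\chi$.
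\end{enumerate}
\end{The}

\begin{proof}[Proof of Theorem A]
Two unipotent Harish-Chandra series of $\Gq{\omega}$ lie in one $(d,1)$-series exactly when they are joined by a chain of unipotent Harish-Chandra series in which consecutive terms meet a common $d$-series. By Theorem \ref{theCE}(1), we may replace ``$d$-series'' by ``$\ell$-block'' in this condition. Every Harish-Chandra series of $\Gq{\omega}$ is attached to a type $(\sigma,\pi)$ with $\sigma\geq\omega$. So $\sim_\ell$ and $\approx$ coincide on $\cT^1(G)$. A class $C\in\cT^1(G)/{\sim_\ell}$ is thus an $\approx$-class, by Lemma \ref{lemunip}. We attach to it the consistent system $(e_{C,x})$ and the category $\Rep^C_{\Zl}(G)$ of Theorem B.

(1) Apply Proposition \ref{proformal}(2) to the partition of $X^1_\ell$ given by Lemma \ref{lemunip}.

(2) Both $\Rep^{X_C}_{\Ql}(G)$ and $\Rep^1_{\Ql}(G)$ are products of categories $\Rep^{\fu}_{\Ql}(G)$. The common factors are those with $\fu\in\cT^1(G)$ and $\kappa(\fu)=C$, that is, those with $\fu\in C$. They are pairwise distinct by Remark \ref{remtrivial}.

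(3) By Theorem \ref{theCE}(2), $\pi$ is a unipotent character in the $\ell$-block of $\chi$. Hence $\kappa(\sigma,\chi)=C$, and Theorem B(2) gives the inclusion.

(4) This is Theorem B(3).
\end{proof}

\section{Complements and examples}

The proofs of Theorems A and B are complete. We end with a compatibility that \cite{Lan} checks case by case, and with two examples at the prime $2$.

\subsection{Induction of \texorpdfstring{$(d,1)$}{(d,1)}-series}

Let $\sH$ be a finite reductive group and $\ell\neq p$. Consider the equivalence relation on the $\ell'$-characters of $\sH$ generated by lying in one Harish-Chandra series and lying in one $\ell$-block, and call its classes \emph{linkage classes}. Under \eqref{eqstar}, the linkage classes of unipotent characters are the unipotent $(d,1)$-series. The next statement therefore extends the results on Harish-Chandra induction in \cite[\S3.7]{Lan}.

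\begin{Pro}
Let $\sM$ be the Levi quotient of a rational parabolic subgroup $\sP$ of $\sH$, and let $\cE$ be a linkage class of $\sM$.
\begin{enumerate}
\item The constituents of $i_{\sM}^{\sH}\chi$, for $\chi\in\cE$, all lie in one linkage class $\cE'$ of $\sH$.
\item If the $\ell$-block of $\chi\in\Irr(\sM)$ meets $\cE$, then the $\ell$-block of every constituent of $i_{\sM}^{\sH}\chi$ meets $\cE'$.
\end{enumerate}
\end{Pro}

\begin{proof}
For $\chi\in\cE$, the constituents of $i_{\sM}^{\sH}\chi$ lie in a single Harish-Chandra series, which depends only on that of $\chi$. Let $\cE'(\chi)$ be the linkage class containing it. Suppose that $\chi,\chi'\in\cE$ are in one $\ell$-block and that $\cE'(\chi)\neq\cE'(\chi')$. Let $\varepsilon\in\Zl[\sH]$ be the sum of the idempotents of the $\ell$-blocks that meet $\cE'(\chi)$. Then $\varepsilon$ acts by $1$ on $i_{\sM}^{\sH}\chi$ and by $0$ on $i_{\sM}^{\sH}\chi'$. This contradicts Lemma \ref{lemscalar} for $\Gamma=\sH$ and $J=\sP$, and proves (1). Part (2) follows from (1) and Proposition \ref{prosquare}.
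\end{proof}

In particular, it is enough to let $\omega$ run over the vertices in Definition \ref{defapprox}.

\subsection{The case \texorpdfstring{$\ell=2$}{l=2}}

Let $p$ be odd, let $\ell=2$, and let $G$ be semisimple and simply-connected. By Theorem B and Lemma \ref{lemunip}, the blocks of $\Rep^1_{\overline{\mathbb{Z}}_2}(G)$ are indexed by $\cT^1(G)/{\approx}$. Let $\ft_0$ be the class of a chamber with its trivial character. It is the cuspidal support of the trivial character of every $\Gq{\sigma}$.

Suppose first that all components of the groups $\Gq{\sigma}$ have type $A$, ${}^2A$, $B$, $C$, $D$ or ${}^2D$. Then every unipotent character of $\Gq{\sigma}$ is in the principal $2$-block \cite[Thm.~21.14]{CE04}. So every element of $\cT^1(G)$ is equivalent to $\ft_0$, and $\Rep^1_{\overline{\mathbb{Z}}_2}(G)$ is a block. This recovers the theorem of \cite[\S4.3]{Lan}.

Now let $G=G_2(F)$, a case that \cite{Lan} leaves aside for $\ell=2$. Away from the hyperspecial vertices, the reductive quotients are split and have only components of type $A$. So $\cT^1(G)$ consists of $\ft_0$ and the four cuspidal unipotent characters of $G_2(q)$, placed at a hyperspecial vertex. The characters $G_2[1]$ and $G_2[-1]$ lie in the principal $2$-block, while $G_2[\theta]$ and $G_2[\theta^2]$ have defect zero \cite{HS}. Hence $G_2(F)$ has exactly three unipotent $2$-blocks.

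\end{document}
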